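# Copositivity and the Liouville property for Schrödinger systems: the exact range of exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tavares, Terracini, Verzini and Weth proved that, in dimension $N\le2$, the cubic Schrödinger system has no nontrivial nonnegative entire solution exactly when its coupling matrix is strictly copositive. We determine all dimensions $N$ and degrees $p$ for which this criterion is valid. For arbitrary matrices it is valid if and only if $3\le p<p_S(N)$. For two components, and for competitive matrices of any size, it is valid if and only if $p<p_S(N)$ and $(N-3)p\le N-1$. This settles the open endpoint $p=(N-1)/(N-3)$. For every $p<3$ we construct periodic solutions with a positive definite coupling matrix.

## 1. Introduction

We study solutions $U=(u_1,\dots,u_m)\in C^2(\mathbb R^N;\mathbb R^m_+)$, where $\mathbb R^m_+=[0,\infty)^m$, of

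$$-\Delta u_i=u_i^{q-1}\,b_i(U),\qquad b_i(u):=\sum_{j=1}^m\beta_{ij}u_j^{q},\qquad i=1,\dots,m. \tag{1}$$

Here $\beta$ is a real symmetric matrix with $\beta_{ii}\ge0$, and $q>1$. The degree of the nonlinearity is
$$p=2q-1,$$
so the cubic system is $p=3$. (The exponent called $p$ in [TTVW] is our $p+1$.) No condition at infinity is imposed.

The matrix $\beta$ is *strictly copositive* if $\xi\cdot\beta\xi>0$ for all $\xi\in\mathbb R^m_+\setminus\{0\}$. It is *competitive* if $\beta_{ij}\le0$ for $i\ne j$. Put $p_S=\frac{N+2}{N-2}$ for $N\ge3$ and $p_S=\infty$ for $N\le2$. For $N\ge5$ put $p_*=\frac{N-1}{N-3}$, so that $p_*<p_S$.

We ask when the following criterion is true.

> **(C)** System (1) has no solution $U\not\equiv0$ if and only if $\beta$ is strictly copositive.

### Known results

* Tavares, Terracini, Verzini and Weth [TTVW, Theorem 4.1] proved that **if $1<p<p_S$ and $\beta$ is not strictly copositive, then (1) has a nontrivial solution.** Their main result is (C) for $p=3$, $N\le2$. They also proved (C) for $m=2$ and $(N-2)p\le N$, extending [DWW].
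* Quittner and Souplet [QS] proved (C) for $m=2$ when $N\le4$, $p<p_S$, and when $N\ge5$, $p<p_*$. Their theorem extends to homogeneous gradient systems $-\Delta U=\nabla F(U)$ with $F>0$ and $\xi\cdot\nabla F>0$ for some fixed vector $\xi$. For $m\ge3$, strict copositivity does not provide such a $\xi$ [TTVW, Appendix]. The paper [QS] also has results for $m\ge3$ and $p\le3$, including the cubic case in $\mathbb R^3$ conjectured in [TTVW].
* Souplet [S] studied strictly copositive matrices with $m\ge3$ in the range $(N-2)p<N$.
* Bian and Yang [BY, Theorem 1] proved that **if $N\ge5$, $p_*<p<p_S$, $m=2$, $\beta_{11}=\beta_{22}=1$, and $\beta_{12}>-1$ is close enough to $-1$, then (1) has a nontrivial solution.** At $p=p_*$ they exclude solutions that are periodic in one variable, and they leave the general endpoint problem open.

The description of [QS] and [S] is based on the account in [BY] and on my recollection of those papers. No proof below depends on them.

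### New results

Consider the condition

$$1<p<p_S\qquad\text{and}\qquad (N-3)\,p\le N-1. \tag{P}$$

It means $1<p<p_S$ for $N\le4$, and $1<p\le p_*$ for $N\ge5$.

**Theorem 1.** *Let $N\ge1$ and $p>1$.*

*(a) Criterion (C) holds for all $m$ and all $\beta$ if and only if $3\le p<p_S$.*

*(b) Criterion (C) holds for all $2\times2$ matrices $\beta$ if and only if (P) holds. The same is true for the class of competitive matrices of arbitrary size.*

Call a solution *admissible* if, for each $i$, either $u_i\equiv0$ or $b_i(U)\le0$ on the set $\{u_i=0\}$. Positive solutions are admissible. If $\beta$ is competitive, every solution is admissible. If $p\ge3$, every solution is admissible too: the coefficient $u_i^{q-2}b_i(U)$ is locally bounded, so the strong maximum principle gives $u_i>0$ or $u_i\equiv0$.

**Theorem 2.** *Let $\beta$ be strictly copositive, of any size. If (P) holds, every admissible solution of (1) vanishes identically. If $N\ge5$, there is $\varepsilon=\varepsilon(N,\beta)>0$ such that this remains true for $p_*<p<p_*+\varepsilon$.*

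**Theorem 3.** *For every $p\in(1,3)$ there are $m$ and a positive definite $m\times m$ matrix $\beta$ such that (1) has a nontrivial periodic solution on $\mathbb R$, and hence on $\mathbb R^N$ for every $N$.*

To my knowledge, the following parts are new.

1. The endpoint $p=p_*$, even for two components, together with the extension past $p_*$ for each fixed matrix.
2. The range $N=3$, $3<p<5$, for arbitrary strictly copositive matrices with $m\ge3$.
3. Theorem 3, which shows that the cubic exponent is an exact threshold.

Theorem 3 also corrects [TTVW, Theorem 4.3], which asserts nonexistence of nontrivial nonnegative solutions for $N\le2$, $1<p\le3$ and strictly copositive $\beta$. The proof there assumes without loss of generality that all $u_i>0$. For $p<3$ this reduction fails, because a component can vanish on an open set without vanishing identically (see [TVY] on such dead cores). For $p<3$ that proof applies to positive solutions.

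Theorem 2 follows from a result on general gradient systems.

**Theorem 4.** *Assume (P). Let $F\in C^1(\mathbb R^m)$ be positively homogeneous of degree $p+1$ and positive on $\mathbb R^m_+\setminus\{0\}$. Let $U\in C^2(\mathbb R^N;\mathbb R^m_+)$ solve $-\Delta U=\nabla F(U)$. Suppose that there are a continuous function $W$ and a constant $\Lambda>0$ such that*

$$0\le W\le\Lambda|U|,\qquad -\Delta W\ge|U|^p\quad\text{in }\mathcal D'(\mathbb R^N). \tag{2}$$

*Then $U\equiv0$.*

Section 2 constructs $W$ from strict copositivity. Section 3 proves Theorem 4, and Section 4 proves Theorem 3. Section 5 deduces Theorems 1 and 2.

## 2. A superharmonic function from strict copositivity

A suitable linear combination of the components need not exist, so we use a concave function of them. Its building blocks are power means whose derivatives reproduce the multipliers $u_i^{1-q}$ used in [TTVW]. Write $|u|_\infty=\max_i u_i$ and $|\xi|_1=\sum_i\xi_i$.

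**Proposition 5.** *Let $\beta$ be strictly copositive and $q>1$. There is a continuous function $\Phi_q:\mathbb R^m_+\to[0,\infty)$, homogeneous of degree one, with the following property. If $U$ solves (1) and $b_i(U)\le0$ on $\{u_i=0\}$ for every $i$, then*

$$-\Delta\,\Phi_q(U)\ge\tfrac14|U|_\infty^p\quad\text{in }\mathcal D'(\mathbb R^N). \tag{3}$$

*Moreover, $\Phi_q(u)$ can be chosen jointly continuous in $(q,u)\in(1,2)\times\mathbb R^m_+$.*

**Proof.** *Step 1: power means.* For $\xi\in\mathbb R^m_+\setminus\{0\}$ and $u\in(0,\infty)^m$ let

$$M_\xi(u)=\Big(\sum_i\frac{\xi_i}{|\xi|_1}u_i^{2-q}\Big)^{1/(2-q)}\quad(q\ne2),\qquad M_\xi(u)=\prod_iu_i^{\xi_i/|\xi|_1}\quad(q=2).$$

This is a power mean of order $2-q<1$. It is therefore smooth, concave and homogeneous of degree one. It extends continuously to $\mathbb R^m_+$, and $M_\xi(u)\le|u|_\infty$. Differentiation gives

$$|\xi|_1\,\partial_iM_\xi(u)=\xi_i\,M_\xi(u)^{q-1}u_i^{1-q}. \tag{4}$$

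For $t>0$, the number $M_{\xi+te_j}(u)$ is a weighted power mean of $M_\xi(u)$ and $u_j$. Hence

$$M_{\xi+te_j}(u)\ge\min\{M_\xi(u),u_j\}. \tag{5}$$

*Step 2: a finite forest of weights.* Strict copositivity gives $\beta_{jj}>0$. We build a forest whose nodes $\nu$ carry labels $\xi^\nu\in\mathbb R^m_+\setminus\{0\}$. There are $m$ roots, labelled $e_1,\dots,e_m$. A node with label $\xi$ has one child for each index $j$ with $(\beta\xi)_j<1$. This *$j$-child* has the label

$$\xi+te_j,\qquad t=\frac{2-(\beta\xi)_j}{\beta_{jj}}>0 .$$

This is a step of coordinate descent for $J(\xi)=\frac12\xi\cdot\beta\xi-2|\xi|_1$:

$$J(\xi+te_j)-J(\xi)=-\frac{(2-(\beta\xi)_j)^2}{2\beta_{jj}}\le-\frac1{2\max_i\beta_{ii}}.$$

By strict copositivity, $J$ is bounded below on $\mathbb R^m_+$. So the forest has bounded depth and is finite. It does not depend on $q$.

Let $|\nu|$ be the depth of $\nu$, with roots at depth $0$. Put

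$$C_0=\max_{\nu,j}|(\beta\xi^\nu)_j|,\qquad \delta=\min\Big\{1,\frac1{4mC_0}\Big\},\qquad K=2(1+C_0)\delta^{1-q},$$

$$\Phi_q(u)=\sum_\nu K^{|\nu|}\,|\xi^\nu|_1\,M_{\xi^\nu}(u).$$

This function is concave, and it has the stated homogeneity and continuity.

*Step 3: an algebraic inequality.* For $u\in\mathbb R^m_+$ set

$$a_\nu(u)=K^{|\nu|}M_{\xi^\nu}(u)^{q-1},\qquad S=\sum_\nu a_\nu(u),\qquad S_j=\sum_\nu a_\nu(u)(\beta\xi^\nu)_j .$$

The roots alone give $S\ge|u|_\infty^{q-1}$. Also $S_j\ge-C_0S$ for every $j$.

Suppose that $u_j\ge\delta|u|_\infty$. If $(\beta\xi^\nu)_j<1$, then $\nu$ has a $j$-child $\nu'$, and (5) gives
$$a_{\nu'}\ge K\delta^{q-1}a_\nu=2(1+C_0)a_\nu .$$
Distinct nodes have distinct children. Hence the sum $S'$ of $a_\nu$ over the nodes with $(\beta\xi^\nu)_j<1$ satisfies $2(1+C_0)S'\le S$. It follows that
$$S_j\ge(S-S')-C_0S'\ge S/2 .$$

We use this bound for the indices with $u_j\ge\delta|u|_\infty$, which include an index with $u_j=|u|_\infty$. For the other indices we use $S_j\ge-C_0S$. Since $\beta$ is symmetric,

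$$\sum_\nu a_\nu(u)\sum_i\xi_i^\nu b_i(u)=\sum_ju_j^qS_j\ge\Big(\frac12-mC_0\delta^q\Big)S\,|u|_\infty^q\ge\frac14|u|_\infty^p. \tag{6}$$

*Step 4: the differential inequality.* Let $U_\varepsilon=U+(\varepsilon,\dots,\varepsilon)$ with $\varepsilon>0$. By concavity, (1) and (4),

$$-\Delta\Phi_q(U_\varepsilon)\ge\sum_i\partial_i\Phi_q(U_\varepsilon)(-\Delta u_i)=\sum_\nu a_\nu(U_\varepsilon)\sum_i\xi^\nu_i\Big(\frac{u_i}{u_i+\varepsilon}\Big)^{q-1}b_i(U).$$

As $\varepsilon\to0$, we have $\Phi_q(U_\varepsilon)\to\Phi_q(U)$ locally uniformly. The right side is locally uniformly bounded and converges pointwise to
$$\sum_\nu a_\nu(U)\sum_i\xi_i^\nu\,\mathbf 1_{\{u_i>0\}}b_i(U).$$
By hypothesis, $\mathbf 1_{\{u_i>0\}}b_i(U)\ge b_i(U)$. So (6) gives (3). ∎

## 3. Proof of Theorem 4

As in [QS], we use the Rellich–Pohozaev identity. We localize it with a cutoff that is locally constant wherever $|U|^p$ concentrates. The second inequality in (P) is what makes such a cutoff available.

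Set
$$\alpha=\frac2{p-1},\qquad d=N-2-\alpha,\qquad \sigma=\alpha(p+1)-N,\qquad \mu(A)=\int_A|U|^p .$$
Then $\alpha p=\alpha+2$, and (P) says that $\sigma>0$ and $d\le1$.

The hypotheses, including the value of $\Lambda$, are invariant under

$$(U,W)\mapsto R^\alpha(U,W)(x_0+R\,\cdot). \tag{7}$$

In this section, $C$ and $c$ denote positive constants depending only on $N,m,p,F,\Lambda$. A parameter written as a subscript indicates further dependence. No constant depends on $U$.

### Step 1: two standard estimates

Take $0\le\chi\in C_c^\infty(B_4)$ with $\chi=1$ on $B_3$, and put $\zeta=\chi^{2p/(p-1)}$. Then $\zeta\in C^2_c$ and $|\Delta\zeta|\le C\zeta^{1/p}$. By (2) and Hölder's inequality,
$$\int|U|^p\zeta\le\Lambda\int|U||\Delta\zeta|\le C\Big(\int|U|^p\zeta\Big)^{1/p}.$$
Therefore

$$\mu(B_3)\le C. \tag{8}$$

By scaling, $\mu(B_R)\le CR^d$ for all $R>0$. This proves the theorem if $d<0$. From now on $0\le d\le1$, and in particular $N\ge3$.

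The function $W$ is nonnegative and superharmonic, so it dominates the Newtonian potential of its Riesz measure. With (2), this gives

$$|U(x)|\ge\Lambda^{-1}W(x)\ge c\,r^{2-N}\mu(B_r(x))\qquad(x\in\mathbb R^N,\ r>0). \tag{9}$$

### Step 2: the cutoff

For $\eta,\varepsilon\in(0,1)$ define the open set

$$Z=\{x\in\mathbb R^N:\ \mu(B_r(x))>\eta r^d\ \text{ for some }r\in(0,\varepsilon]\}.$$

For a polygonal path $\gamma$ parametrized by arclength, let $\ell(\gamma)$ be the measure of $\{t:\gamma(t)\notin Z\}$.

**Lemma 6.** *For every $\eta\in(0,1)$ there is $\varepsilon=\varepsilon_\eta\in(0,1)$, independent of $U$, such that $\ell(\gamma)\ge\frac12$ for every polygonal path $\gamma$ from $\overline B_1$ to $\mathbb R^N\setminus B_2$.*

**Proof.** Suppose that $\ell(\gamma)<\frac12$. Fix an integer $k\ge1$ with $r:=2^{-k}\ge\varepsilon$.

For $0\le j\le2^k$, let $x_j$ be the first point of $\gamma$ with $|x_j|=1+jr$. For $j<2^k$, let $\gamma_j$ be the subpath that starts there and stops when it first reaches $\partial B_r(x_j)$. It stops no later than $x_{j+1}$, so these subpaths have non-overlapping parameter intervals. Fewer than $2/(3r)$ of them satisfy $\ell(\gamma_j)>3r/4$. Hence at least $1/(3r)$ indices satisfy $\ell(\gamma_j)\le3r/4$. Fix such an index $j$.

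By the Vitali covering lemma, there are countably many disjoint balls $B_{r_i}(z_i)$ with
$$z_i\in\gamma_j\cap Z,\qquad r_i\le\varepsilon\le r,\qquad \mu(B_{r_i}(z_i))>\eta r_i^d,$$
such that the balls $B_{5r_i}(z_i)$ cover $\gamma_j\cap Z$.

The 1-Lipschitz map $y\mapsto|y-x_j|$ sends $\gamma_j$ onto $[0,r]$. It sends $\gamma_j\setminus Z$ to a set of measure at most $3r/4$. Thus $10\sum_ir_i\ge r/4$. Since $d\le1$, we have $r_i^d\ge r^{d-1}r_i$, and so

$$\mu(B_{2r}(x_j))\ge\eta\sum_ir_i^d\ge\frac{\eta r^d}{40}.$$

Now (9), with radius $3r$, gives $|U|\ge c_1\eta r^{-\alpha}$ on $B_{r/2}(x_j)$.

The balls $B_{r/2}(x_j)$ are disjoint and lie in $B_3$. With $t_k=(c_1\eta)^p2^{k\alpha p}$, we have therefore shown that

$$\big|\{x\in B_3:|U|^p\ge t_k\}\big|\ge c\,2^{-k(N-1)}\qquad\text{for }1\le k\le k_0:=\lfloor\log_2(1/\varepsilon)\rfloor .$$

Since $\alpha p-(N-1)=1-d\ge0$, the layer-cake formula yields

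$$\mu(B_3)\ge c\sum_{k=1}^{k_0}(t_k-t_{k-1})2^{-k(N-1)}\ge c\,\eta^p\sum_{k=1}^{k_0}2^{k(1-d)}\ge c\,\eta^pk_0 .$$

This contradicts (8) when $\varepsilon$ is small enough in terms of $\eta$. ∎

Fix $\varepsilon=\varepsilon_\eta$. Let $\rho(x)$ be the infimum of $\ell(\gamma)$ over polygonal paths from $\overline B_1$ to $x$. Then $\rho$ is 1-Lipschitz, vanishes on $B_1$, and is locally constant on the open set $Z$. By Lemma 6, $\rho\ge\frac12$ outside $B_2$. So the Lipschitz function $\varphi=(1-2\rho)_+$ satisfies

$$\varphi=1\text{ on }B_1,\qquad\varphi=0\text{ outside }B_2,\qquad|\nabla\varphi|\le2\cdot\mathbf 1_{B_2\setminus Z}\ \text{ a.e.} \tag{10}$$

### Step 3: the energy outside $Z$

Let $\Gamma_\varepsilon$ be the fundamental solution of $-\Delta$, multiplied by a smooth cutoff that is supported in $B_\varepsilon$ and equal to $1$ on $B_{\varepsilon/2}$. We take the cutoff to be a dilate of a fixed one, so that $|\Gamma_\varepsilon(y)|\le C|y|^{2-N}$ and $|\nabla\Gamma_\varepsilon(y)|\le C|y|^{1-N}$. Then
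$$U=\Gamma_\varepsilon*(-\Delta U)+\psi_\varepsilon*U\qquad\text{for some }\psi_\varepsilon\in C_c^\infty(B_\varepsilon).$$
Using $|\Delta U|\le C|U|^p$ and (8), we obtain for $x\in B_2$

$$|U(x)|\le CI_2(x)+C_\eta,\qquad|\nabla U(x)|\le CI_1(x)+C_\eta,$$

where
$$I_s(x)=\int_{B_\varepsilon(x)}|x-y|^{s-N}\,d\mu(y).$$

We estimate $I_s$ by Hedberg's method [H]. Let $\mathcal M$ be the Hardy–Littlewood maximal function of $\mathbf 1_{B_3}|U|^p$. For $x\in B_2\setminus Z$ and $r\le\varepsilon$ we have
$$\mu(B_r(x))\le\min\{C\mathcal M(x)r^N,\ \eta r^d\}.$$
Sum over the radii $r=2^{-k}\varepsilon$, $k\ge0$, and split the sum at $r^{\alpha+2}=\eta/\mathcal M(x)$. For $s=1,2$ this gives

$$I_s(x)\le C\sum_r\min\{\mathcal M(x)r^s,\ \eta r^{s-2-\alpha}\}\le C\eta^{\frac s{\alpha+2}}\mathcal M(x)^{1-\frac s{\alpha+2}} .$$

Since $\frac2{\alpha+2}=1-\frac1p$ and $\eta<1$, it follows that
$$|\nabla U|^2+|U|^{p+1}\le C\eta^{1-1/p}\mathcal M^{(p+1)/p}+C_\eta\qquad\text{on }B_2\setminus Z.$$
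The maximal theorem in $L^{(p+1)/p}$ now gives

$$\int_{B_2\setminus Z}\big(|\nabla U|^2+|U|^{p+1}\big)\le C\eta^{1-1/p}\int_{B_3}|U|^{p+1}+C_\eta. \tag{11}$$

### Step 4: the Pohozaev identity

The $C^1$ vector field
$$P=\sum_i\Big(x\cdot\nabla u_i+\frac{N-2}2u_i\Big)\nabla u_i+\Big(F(U)-\frac12|\nabla U|^2\Big)x$$
satisfies, by the equation and Euler's identity,
$$\operatorname{div}P=\Big(N-\frac{(N-2)(p+1)}2\Big)F(U)\ge c|U|^{p+1}.$$
The inequality uses $p<p_S$. On $B_2$ we have $|P|\le C(|\nabla U|^2+|U|^{p+1}+1)$. By (10) and (11),

$$\int_{B_1}|U|^{p+1}\le C\int\varphi\operatorname{div}P=-C\int P\cdot\nabla\varphi\le C\eta^{1-1/p}\int_{B_3}|U|^{p+1}+C_\eta. \tag{12}$$

### Step 5: absorption

Let $E(x,r)=r^\sigma\int_{B_r(x)}|U|^{p+1}$. Apply (12) to the rescaled solutions (7). Since $\eta$ is arbitrary, for every $\tau>0$ we get

$$E(x,r)\le\tau E(x,3r)+C_\tau\qquad(x\in\mathbb R^N,\ r>0).$$

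We finish with Simon's absorption argument [Si]. Fix $R>0$ and let
$$Q=\sup\{E(x,r):B_{2r}(x)\subset B_{2R}\},$$
which is finite. Any ball $B_r(x)$ occurring in this supremum is covered by at most $n_0=n_0(N)$ balls $B_{r/6}(x_i)$ with $x_i\in B_r(x)$. Since $B_r(x_i)\subset B_{2R}$, we have $E(x_i,r/2)\le Q$. Hence
$$Q\le6^\sigma n_0(\tau Q+C_\tau).$$
Choosing $\tau=(2\cdot6^\sigma n_0)^{-1}$ gives $Q\le C$. In particular,
$$\int_{B_R}|U|^{p+1}\le CR^{-\sigma}.$$
Letting $R\to\infty$ proves Theorem 4. ∎

## 4. Proof of Theorem 3

Throughout this section $1<q<2$. The solution will consist of many translates of a wide bump and of a narrow bump. Where a component vanishes, its equation places no restriction on $b_i(U)$. We use this freedom, outside the support of the narrow bump, to make the matrix positive definite.

### 4.1 A bump that persists under perturbation

Put
$$\gamma=\frac2{2-q}>2,\qquad h(t)=\cos t-(q-1),\qquad V_0(t)=\Big(\frac8{\gamma^2}\Big)^{1/(2-q)}\cos^\gamma\frac t2\quad(|t|\le\pi).$$
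Since $\gamma(q-1)=\gamma-2$, direct differentiation gives
$$-V_0''=hV_0^{q-1}.$$

The function $V_0^q$ is a multiple of $(1+\cos t)^{\gamma-1}$, so $(V_0^q\sin t)'=V_0^q(\gamma\cos t-\gamma+1)$. Integrating, and using $(\gamma-1)/\gamma=q/2$, we get

$$\int_{-\pi}^\pi V_0^q\cos t\,dt=\frac q2\int_{-\pi}^\pi V_0^q\,dt. \tag{13}$$

Let $X$ be the space of even continuous functions on $[-\pi,\pi]$ with the sup norm. Let $X_\delta$ be its closed ball of radius $\delta$ about $0$.

**Lemma 7.** *For some $\delta>0$ there is a continuous map*
$$X_\delta\ni r\mapsto(V[r],c[r])\in C^1[-\pi,\pi]\times\mathbb R,\qquad (V[0],c[0])=(V_0,0),$$
*such that $V=V[r]$ is even, of class $C^2$, positive on $(-\pi,\pi)$, and satisfies*

$$-V''=(h+c[r]+r)V^{q-1},\qquad V=V'=V''=0\ \text{ at }\pm\pi .$$

**Proof.** *Starting from $-\pi$.* On $I=(-\pi,-\pi/2]$ we have $-h\ge q-1$. For $g\in X$ with $\|g\|\le(q-1)/2$, the function $a_g=-(h+g)$ therefore lies between $\frac12a_0$ and $\frac32a_0$ on $I$.

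Consider the positive continuous functions $V$ on $I$ for which $\log(V/V_0)$ is bounded. They form a complete metric space under Thompson's metric $D(V,\tilde V)=\sup_I|\log(V/\tilde V)|$. Define
$$T_gV(t)=\int_{-\pi}^t(t-s)\,a_g(s)V(s)^{q-1}\,ds .$$
Then $T_0V_0=V_0$, and
$$D(T_gV,T_{\tilde g}\tilde V)\le\sup_I|\log(a_g/a_{\tilde g})|+(q-1)D(V,\tilde V).$$
So $T_g$ is a contraction of this space, and its fixed point $V_g$ depends continuously on $g$. It satisfies
$$V_g''=a_gV_g^{q-1},\qquad V_g(-\pi)=V_g'(-\pi)=0.$$

The formula $V_g'(t)=\int_{-\pi}^ta_gV_g^{q-1}$ shows that the dependence on $g$ is continuous in $C^1(\overline I)$, and that $0<V_g'\le CV_0'$ on $I$. Iterating $T_g$ and $T_{\tilde g}$ from $V_0$ shows that $g\le\tilde g$ implies $V_g\ge V_{\tilde g}$ on $I$.

On $[-\pi/2,0]$ we have $V_0>0$, so the ODE is locally Lipschitz near $V_0$. For small $\|g\|$, the function $V_g$ therefore extends to a positive solution on $(-\pi,0]$. This extension depends continuously on $g$ in $C^1[-\pi,0]$.

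*Monotonicity.* Let $z_g=V_g^{2-q}/(2-q)$ and $\kappa=(q-1)/(2-q)$. Then
$$z_g'=V_g^{1-q}V_g',\qquad z_g''=a_g-\kappa\,\frac{(z_g')^2}{z_g}.$$
On $I$ we have $0<z_g'\le CV_0^{1-q}V_0'\le C(t+\pi)$.

Let $\tilde g=g+c$ with a constant $c>0$, both $g$ and $\tilde g$ being small, and put $Y=z_g'-z_{\tilde g}'$. Wherever $z_g\ge z_{\tilde g}$,

$$Y'\ge c-\kappa\,\frac{z_g'+z_{\tilde g}'}{z_g}\,Y. \tag{14}$$

On $I$, this shows that $Y'>0$ wherever $Y\le0$. If $Y(t_1)\le0$ for some $t_1\in I$, then $Y$ is negative and increasing on $(-\pi,t_1)$. This contradicts $Y(t)\to0$ as $t\to-\pi$. So $Y>0$ on $I$.

If $Y$ had a first zero in $(-\pi/2,0]$, then $z_g\ge z_{\tilde g}$ at that point, and (14) would give $Y'>0$ there. This is impossible at a first zero. Hence $Y(0)>0$.

*Shooting.* We have shown that $\Theta(g)=z_g'(0)$ is continuous near $g=0$ and decreases strictly when a positive constant is added to $g$. Also $\Theta(0)=0$. Fix a small $c_*>0$. For small $\delta$ and all $r\in X_\delta$,
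$$\Theta(r-c_*)>0>\Theta(r+c_*).$$
So there is a unique $c[r]\in(-c_*,c_*)$ with $\Theta(r+c[r])=0$. By uniqueness, $c[r]$ is continuous in $r$ and $c[0]=0$.

Since $V_{r+c[r]}'(0)=0$, the even extension $V[r]$ of $V_{r+c[r]}$ is a $C^2$ solution on $[-\pi,\pi]$. The equation gives $V''(\pm\pi)=0$. ∎

### 4.2 Two profiles and a positive semidefinite kernel

Because $q<2$, we have $q-1<q/2$. So we can fix $\theta,\eta>0$ with

$$(1+\eta)(q-1)<\theta<\frac q2. \tag{15}$$

We shall choose $\delta$ small, then an integer $n\ge2$ large, and then an integer $L$ large. Let
$$\omega=\frac1{2\pi}\int_{-\pi}^\pi V_0^q,\qquad\lambda_1=\omega^{-1/q},\qquad\lambda_2=(n/\omega)^{1/q}.$$

For $r=(r_1,r_2)\in X_\delta^2$, define even $2\pi$-periodic functions of class $C^2$ by

$$y_1(t)=\lambda_1V[r_1](t)\quad(|t|\le\pi),\qquad y_2(t)=\begin{cases}\lambda_2V[r_2](nt),&|t|\le\pi/n,\\0,&\pi/n\le|t|\le\pi.\end{cases}$$

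Write $c_a=c[r_a]$ for $a=1,2$, and put $M_1=\lambda_1^{q-2}$, $M_2=\eta n^{-2}\lambda_2^{q-2}$. Then

$$\begin{aligned}-M_1y_1''&=y_1^{q-1}\big(h(t)+c_1+r_1(t)\big)&&(|t|\le\pi),\\-M_2y_2''&=y_2^{q-1}\,\eta\big(h(nt)+c_2+r_2(nt)\big)&&(|t|\le\pi/n).\end{aligned} \tag{16}$$

Let $w=(y_1^q,y_2^q)$ and $\hat w(j)=\frac1{2\pi}\int_{-\pi}^\pi w(t)\cos jt\,dt$. A change of variables gives
$$\hat w_2(j)=\frac1{2\pi\omega}\int_{-\pi}^\pi V[r_2]^q(t)\cos\frac{jt}n\,dt.$$
Below, $o(1)$ denotes a quantity that tends to $0$ as $\delta\to0$, uniformly in $r\in X_\delta^2$ and in $n$. By Lemma 7 and (13),
$$c_1,\,c_2=o(1),\qquad \hat w_1(0),\ \hat w_2(0)=1+o(1),\qquad\hat w_1(1),\ \hat w_2(n)=\tfrac q2+o(1).$$
Moreover $\hat w_2(1)\le\hat w_2(0)$.

Define three vectors in $\mathbb R^2$:
$$k_0=\begin{pmatrix}c_1-(q-1)\\\theta+\eta\,(c_2-(q-1))\end{pmatrix},\qquad k_1=\begin{pmatrix}1\\-\theta\end{pmatrix},\qquad k_n=\begin{pmatrix}0\\\eta\end{pmatrix}.$$
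All sums over $j$ below run over $\{0,1,n\}$. Set

$$H(t)=\sum_jk_j\cos jt=\begin{pmatrix}h(t)+c_1\\\eta\,(h(nt)+c_2)+\theta(1-\cos t)\end{pmatrix}. \tag{17}$$

The numbers $\sigma_j=k_j\cdot\hat w(j)$ satisfy
$$\sigma_0=\theta-(1+\eta)(q-1)+o(1),\qquad\sigma_1\ge\frac q2-\theta+o(1),\qquad\sigma_n=\frac{\eta q}2+o(1).$$

By (15), we can now fix $\delta$ so that all three $\sigma_j$ are bounded below by a positive constant, uniformly in $r$ and $n$. We also take $\delta$ so small that $\|V[\cdot]\|_{C^1}$ and $|c[\cdot]|$ are bounded on $X_\delta$. Then we fix $n\ge2$ with

$$\frac{\theta\pi^2}{2\eta n^2}\le\frac\delta2. \tag{18}$$

Define the symmetric $2\times2$ matrix kernel
$$\mathcal K(s)=\sum_j\frac{k_jk_j^{T}}{\sigma_j}\cos js .$$
Since $w$ is even,

$$\frac1{2\pi}\int_{-\pi}^\pi\mathcal K(s)w(t-s)\,ds=\sum_j\frac{k_j\cdot\hat w(j)}{\sigma_j}\,k_j\cos jt=H(t). \tag{19}$$

### 4.3 Discretization

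Let $s_l=2\pi l/L$ for $l\in\mathbb Z/L\mathbb Z$. Define $e=(e_1,e_2)$ by

$$H(t)+e(t)=\frac1L\sum_l\mathcal K(s_l)\,w(t-s_l)+\frac1Lw(t). \tag{20}$$

The functions $\mathcal K$, $w$ and $H$ are even and $2\pi$-periodic. They are bounded in $C^1$ uniformly in $r\in X_\delta^2$, and they depend continuously on $r$. The same is therefore true of $e$. The sum in (20) is a Riemann sum for (19), so
$$\|e\|_\infty\le C/L$$
with $C$ independent of $r$ and $L$.

Define $\Psi:X_\delta^2\to X^2$ by
$$\Psi(r)(t)=\Big(e_1(t),\ \ \frac1\eta\Big[\theta\Big(1-\cos\frac tn\Big)+e_2\Big(\frac tn\Big)\Big]\Big).$$
By (18), $\Psi$ maps $X_\delta^2$ into itself when $L$ is large. Fix such an $L$. The map $\Psi$ is continuous, and its image is relatively compact by the Arzelà–Ascoli theorem. By Schauder's theorem it has a fixed point $r$.

For this $r$, equations (16) and (17) give

$$-M_ay_a''=y_a^{q-1}(H_a+e_a)\quad\text{on }\mathbb R,\qquad a=1,2. \tag{21}$$

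For $a=2$ and $\pi/n\le|t|\le\pi$, this holds because both sides vanish.

### 4.4 The system

Take $m=2L$ components, indexed by $(a,l)\in\{1,2\}\times\mathbb Z/L\mathbb Z$. Set
$$y_{a,l}(t)=y_a(t-s_l),\qquad A_{(a,l),(a',l')}=\frac1L\Big(\mathcal K_{aa'}(s_l-s_{l'})+\delta_{aa'}\delta_{ll'}\Big),$$
where $\delta_{aa'}$ and $\delta_{ll'}$ are Kronecker symbols.

The matrix $A$ is symmetric. It is positive definite, because for $v=(v_l)_l$ with $v_l\in\mathbb R^2$,
$$L\;v\cdot Av=\sum_j\frac1{\sigma_j}\Big|\sum_l(k_j\cdot v_l)\exp(\mathrm ijs_l)\Big|^2+|v|^2 .$$

Evaluating (20) and (21) at $t-s_l$ gives
$$-M_a\,y_{a,l}''=y_{a,l}^{q-1}\sum_{a',l'}A_{(a,l),(a',l')}\,y_{a',l'}^q .$$

Finally, put
$$u_{a,l}=M_a^{1/2}y_{a,l},\qquad\beta_{(a,l),(a',l')}=M_a^{-q/2}A_{(a,l),(a',l')}M_{a'}^{-q/2}.$$
The matrix $\beta$ is symmetric and positive definite, and $(u_{a,l})$ is a nontrivial, nonnegative, $2\pi$-periodic $C^2$ solution of (1) on $\mathbb R$. Regarded as a function of $x_1$, it is a solution on $\mathbb R^N$. ∎

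## 5. Proofs of Theorems 2 and 1

System (1) is $-\Delta U=\nabla F(U)$ with
$$F(u)=\frac1{2q}\sum_{i,j}\beta_{ij}|u_i|^q|u_j|^q.$$
When $\beta$ is strictly copositive, this $F$ satisfies the hypotheses of Theorem 4.

**Proof of Theorem 2.** Suppose that $U\not\equiv0$ is admissible. Delete the components that vanish identically. The remaining principal submatrix is strictly copositive, so Proposition 5 applies. Then $W=4m^{p/2}\Phi_q(U)$ satisfies (2). Under (P), this contradicts Theorem 4.

Now let $N\ge5$. Suppose that there are nontrivial admissible solutions $U_k$ for exponents $p_k\downarrow p_*$. After passing to a subsequence and deleting a fixed set of components, each $U_k$ satisfies (3) with $q_k=(p_k+1)/2$. Since $p_*\le2$, we have $q_k\to q_*\in(1,2)$.

We use the doubling argument of [PQS]. There are points $x_k$ with $A_k=|U_k(x_k)|>0$ such that
$$|U_k|\le2A_k\quad\text{on the ball of radius }kA_k^{-(p_k-1)/2}\text{ about }x_k .$$
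Otherwise we could move repeatedly to a point where $|U_k|$ more than doubles. The step lengths would be summable, which contradicts the local boundedness of $U_k$.

The functions
$$\tilde U_k(x)=A_k^{-1}U_k\big(x_k+A_k^{-(p_k-1)/2}x\big)$$
satisfy (1) and (3) with exponent $p_k$. They also satisfy $|\tilde U_k(0)|=1$ and $|\tilde U_k|\le2$ on $B_k$. By elliptic estimates, a subsequence converges in $C^1_{\rm loc}$ to a solution $U$ of (1) with $p=p_*$ and $|U(0)|=1$. This solution is $C^2$ because the nonlinearity is locally Hölder continuous.

By the joint continuity of $\Phi_q(u)$, inequality (3) passes to the limit. So $U$ satisfies (2). This contradicts Theorem 4 at $p=p_*$. ∎

**Proof of Theorem 1.** If $p\ge p_S$, the equation $-\Delta u=u^p$ has a classical positive radial solution, as is well known. So (C) fails for the $2\times2$ identity matrix, which is competitive.

Let $p<p_S$. By [TTVW, Theorem 4.1], quoted in Section 1, criterion (C) then reduces to nonexistence for strictly copositive $\beta$.

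(a) If $3\le p<p_S$, then $N\le3$. So (P) holds, every solution is admissible, and Theorem 2 applies. If $p<3$, Theorem 3 gives a counterexample.

(b) Assume (P). If $\beta$ is competitive, every solution is admissible and Theorem 2 applies. If $m=2$ and $\beta_{12}>0$, a multiple of $u_1+u_2$ satisfies (2), and Theorem 4 applies.

If (P) fails, then $N\ge5$ and $p_*<p<p_S$. In this case [BY, Theorem 1] gives a nontrivial solution for a competitive, strictly copositive $2\times2$ matrix. ∎

**Remark.** Theorem 1 identifies the pairs $(N,p)$ for which copositivity alone decides existence. It does not classify individual matrices for the other pairs. I also do not know the smallest possible $m$ in Theorem 3. By Theorem 1(b) with $N=1$, it is at least $3$.
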